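\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\hH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PPP}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Sw}{\mathsf{S}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Classification of generalized conformal restriction measures\\ for every central charge}
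\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We complete the classification of generalized chordal and radial conformal restriction measures for every real central charge $c$. For $c>1$ there is no non-trivial such measure. For $c\le1$, radial measures exist only for the exponents found by Qian, as she conjectured. We also extend Xie's uniqueness theorem for random hulls from $c\le1$ to all real $c$ under a finiteness assumption, and show that this assumption can be dropped exactly when $c\le1$.
\end{abstract}

\section{Introduction}

\subsection{Background}
Lawler, Schramm and Werner~\cite{LSW} classified the random sets joining two boundary points of a domain whose law is conformally invariant and compatible with restriction to subdomains. Wu~\cite{Wu} did the same for sets joining a boundary point to an interior point. For $\kappa\in(0,4]$, $\SLE_\kappa$ obeys a similar rule~\cite{LSW,LW,Dub} once its law is weighted by $e^{\frac c2m}$, where $m$ is a Brownian loop mass and
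\begin{equation}\label{eq-c}
c=1-6\Big(\frac{\sqrt\kappa}{2}-\frac{2}{\sqrt\kappa}\Big)^2 .
\end{equation}
Qian~\cite{Qian} took the weighted rule as the definition of a generalized restriction measure and built examples for every $c\le1$. Uniqueness was proved by Cai and Gao~\cite{CG} for $c\in(0,1]$, by Cai~\cite{Cai} in the chordal case for $c\in[-2,0)$, and by Xie~\cite{Xie} for all $c\le1$. The analogous theorem for loops is due to Baverez and Jego~\cite{BJ}.

These works leave two questions. First, the definition makes sense for every real $c$, but the results stop at $c=1$. Second, Qian conjectured that her examples cover all possible radial exponents. This was known only for $c=0$~\cite{Wu}, and is left open in~\cite[Section 3.3]{Xie}. In this note we settle both questions.

\subsection{Main results}
We use the three classes of hulls considered in~\cite{Xie}. The ambient domain $D_0$ is the upper half-plane $\hH$ for the first two, and the unit disk $\D$ for the third.
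\begin{itemize}
\item A \emph{one-sided hull} is a closed connected $H\subset\overline\hH$ with $H\cap\R=(-\infty,0]$ and $\hH\setminus H$ connected.
\item A \emph{two-sided hull} is an unbounded closed connected $H\subset\overline\hH$ with $H\cap\R=\{0\}$ and $\C\setminus H$ connected.
\item A \emph{radial hull} is a compact $H\subset\overline\D$ with $0\in H$, $H\cap\partial\D=\{1\}$ and $\D\setminus H$ simply connected.
\end{itemize}
A \emph{test set} is a compact $A\subset\overline{D_0}$ such that $D_0\setminus A$ is simply connected and $A$ avoids $(-\infty,0]$, $\{0\}$ or $\{0,1\}$, respectively. The events $\{H\cap A=\emptyset\}$ generate the $\sigma$-algebra on hulls.

Let $m_D(K,A)$ be the Brownian loop measure~\cite{LW} of the loops in $D$ that meet both $K$ and $A$. For $c\in\R$ and a probability measure $\PPP$ on hulls, set
\[
W_D(K,A):=\1_{\{K\cap A=\emptyset\}}e^{\frac c2m_D(K,A)},\qquad W:=W_{D_0},\qquad T_\PPP(A):=\E_\PPP[W(H,A)]\in[0,\infty].
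\]
Xie~\cite[Theorems 1.1 and 3.4]{Xie} showed that $T_\PPP$ determines $\PPP$ when $c\le1$. Our first result treats the remaining values of $c$.

\begin{theorem}\label{thm-hull}
Fix $c\in\R$ and one of the three classes of hulls.\\
(a) If two probability measures satisfy $T_{\PPP_1}(A)=T_{\PPP_2}(A)<\infty$ for every test set $A$, then $\PPP_1=\PPP_2$.\\
(b) Statement (a) holds without the finiteness assumption if and only if $c\le1$.
\end{theorem}

For a test set $A$, let $\phi_A:D_0\setminus A\to D_0$ be conformal. In $\hH$ we normalize it by $\phi_A(0)=0$ and $\phi_A(z)\sim z$ at infinity. In $\D$ we require it to fix $0$ and $1$.

\begin{definition}\label{def}
Let $c\in\R$. A probability measure $\PPP$ on hulls is a generalized restriction measure with central charge $c$ if, for every test set $A$,
\begin{equation}\label{eq-def}
W(H,A)\,\PPP(dH)=\chi(A)\,(\phi_A^{-1})_\#\PPP(dH).
\end{equation}
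Here $\chi(A)=\phi_A'(0)^\alpha$ in the two chordal cases, and $\chi(A)=|\phi_A'(0)|^\alpha|\phi_A'(1)|^\beta$ in the radial case. The real numbers $\alpha,\beta$ are the exponents.
\end{definition}

Such a measure satisfies $T_\PPP=\chi$. Recall Qian's generalized disconnection exponent
\[
\eta_\kappa(\beta):=\frac{\big(\sqrt{16\kappa\beta+(4-\kappa)^2}-(4-\kappa)\big)^2-4(4-\kappa)^2}{32\kappa},
\]
which is continuous and increasing for $\beta\ge0$.

\begin{theorem}\label{thm-class}
(a) Let $c>1$. There is no two-sided or radial generalized restriction measure with central charge $c$. The only one-sided one is the point mass at $(-\infty,0]$, with $\alpha=0$.\\
(b) Let $c\le1$, and let $\kappa\in(0,4]$ be given by~\eqref{eq-c}. A radial generalized restriction measure with central charge $c$ and exponents $(\alpha,\beta)$ exists if and only if
\begin{equation}\label{eq-range}
\beta\ge\frac{6-\kappa}{2\kappa}\qquad\text{and}\qquad\alpha\le\eta_\kappa(\beta).
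\end{equation}
\end{theorem}

Existence under~\eqref{eq-range} is~\cite[Theorem 1.6]{Qian}; the new part of (b) is necessity. For $c\le1$, Xie~\cite[Theorems 1.4 and 3.7]{Xie} proved that a generalized restriction measure is determined by its exponents, and that the one-sided and two-sided ranges are $\alpha\ge0$ and $\alpha\ge\frac{6-\kappa}{2\kappa}$. So Theorem~\ref{thm-class} completes the list in all three classes, for all real $c$.

We briefly describe the proofs. For $c>1$ there is no SLE with central charge $c$, and we test against $\SLE_4$ instead. The expected mass of the Brownian loops joining an $\SLE_4$ to the boundary of its domain is infinite. As a result, $T_\PPP$ cannot be bounded on the test sets in a region that $H$ may enter. This gives Theorem~\ref{thm-class}(a) and Theorem~\ref{thm-hull}(b). Together with Baire's theorem, it reduces Theorem~\ref{thm-hull}(a) to a moment problem, which we solve using the simplicity of the Virasoro vacuum module.

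For $c\le1$, we turn Xie's SLE arc test into a continuity theorem. The bound on $\beta$ then follows by zooming in at $1$, as suggested heuristically in~\cite[Section 3.3]{Xie}. For the bound on $\alpha$ we aim at the same contradiction as Wu~\cite{Wu}: from a measure with $\alpha>\eta_\kappa(\beta)$ we build a critical one for which the origin can be an interior point. When $c=0$ this is done by taking the union with independent Brownian loops, but unions do not preserve~\eqref{eq-def} when $c\ne0$. We wrap the hull in a thin $\SLE_\kappa(\rho)$ layer instead. This covers the origin at the cost of an arbitrarily small increase of $\beta$. We then lower $\alpha$ by weighting with a power of the conformal radius, as in~\cite[Remark 3.8]{Xie}.

\subsection{Discussions and outlooks}
The proof of Theorem~\ref{thm-class}(a) uses only that $\chi$ is bounded on the test sets contained in a given one. It therefore applies in other topologies. Remark~\ref{rem-loop} treats loop measures in the disk that give finite mass to macroscopic loops.

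We do not treat Malliavin--Kontsevich--Suhov measures with $c>1$ when finiteness is assumed only in the whole plane, as in the definition of~\cite{CG2}. We also do not determine the range of trichordal exponents for $c\le1$.

\section{SLE hulls and a continuity theorem}
As in~\cite[Appendix A]{Xie}, we identify a hull measurably with the uniformizing maps of its complementary components. We write $\Delta(z,r)$ for the open disk with center $z$ and radius $r$. Constants $C$ may change from line to line. Sorting loops according to whether they meet $K$ gives, for every $c$,
\begin{equation}\label{eq-cocycle}
W_D(K',A)=W_D(K,A)\,W_{D\setminus K}(K',A)\qquad\text{for }K\subset K'.
\end{equation}
In the rest of this section $c\le1$, and $\kappa\in(0,4]$ is given by~\eqref{eq-c}.

\subsection{SLE hulls and the arc test}
Let $D$ be simply connected, and let $I$ be a closed arc of prime ends with endpoints $x\neq y$. For $w>0$, let $\rho>-2$ solve $w=\frac{(\rho+2)(\rho+6-\kappa)}{4\kappa}$. Run an $\SLE_\kappa(\rho)$ in $D$ between $x$ and $y$, with its force point next to the starting point on the side of $I$. Let $\Sw^w_{D,I}$ be the law of the closed region $B$ between $I$ and the curve. It does not touch the boundary outside $I$.

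The measure $\Sw^w_{\hH,(-\infty,0]}$ is the one-sided restriction measure with exponent $w$; see~\cite{LSW,Dub} and~\cite[Section 6.2.1]{Qian}. By conformal invariance, if $D\setminus K$ is a simply connected domain that agrees with $D$ near $I$, then
\begin{equation}\label{eq-restr}
W_D(K,B)\,\Sw^w_{D,I}(dB)=R_D(K;x,y)^w\,\Sw^w_{D\setminus K,I}(dB).
\end{equation}
Here $R_D(K;x,y)\in(0,1]$ is the probability that a Brownian excursion in $D$ from $x$ to $y$ avoids $K$.

We need a slightly larger class of hulls. In $\hH$, an \emph{extended hull} is a one-sided hull, and we put $o=1$. In $\D$, it is a compact $H\subset\overline\D$ such that $0\in H$, $\D\setminus H$ is simply connected, and $H\cap\partial\D$ is a closed arc, possibly a point, containing $1$ but not $o:=-1$.

Let $f_H:\hH\to D_0\setminus H$ be the conformal map that sends $(0,\infty)$ onto $\partial D_0\setminus H$ and $1$ to $o$. By reflection, $f_H$ is univalent on $\C\setminus(-\infty,0]$. It omits $0$, so $|f_H'(1)|\le1$ by Koebe's theorem. The closure $\mathcal X$ of these maps under locally uniform convergence is therefore compact. By Hurwitz's theorem, each $f\in\mathcal X$ is either constant, or univalent and omits $(-\infty,0]$ (if $D_0=\hH$) or $\{0,1\}$ (if $D_0=\D$).

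We recall Xie's arc measure $\wt\nu_{D_0}$. Integrate $\Sw^1_{D_0,I}$ over the arcs $I\ni o$, against the boundary Poisson kernel at the endpoints of $I$. Keep only those $B$ that are test sets, and weight them by $|g_B'(1)|$. Here $g_B$ maps $\hH$ conformally onto the interior of $B$, with $(0,\infty)$ sent onto the open arc of $I$ and $1$ sent to $o$. With a suitable common normalization, $\wt\nu_\hH$ is a probability measure and
\begin{equation}\label{eq-arc}
|f_H'(1)|\,(f_H)_\#\wt\nu_\hH(dB)=W(H,B)\,\wt\nu_{D_0}(dB).
\end{equation}
This is~\cite[Lemmas 3.1, 3.2 and 3.5]{Xie}. It is proved by integrating~\eqref{eq-restr} with $w=1$ and using the conformal covariance of the Poisson kernel, and this proof applies to every extended hull.

We also use~\cite[Proposition 2.1]{Xie}, in the following form. Let $f_1,f_2$ be random non-constant elements of $\mathcal X$, independent of $B\sim\wt\nu_\hH$. Then
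\begin{equation}\label{eq-comp}
f_1\circ g_B\overset d=f_2\circ g_B\quad\Longrightarrow\quad f_1\overset d=f_2.
\end{equation}

\subsection{A continuity theorem}
We say that functions of test sets converge \emph{locally uniformly} if, for every test set $A_0$, they converge uniformly over the test sets $A\subset A_0$.

\begin{proposition}\label{prop-cont}
Let $\PPP_n$ and $\PPP$ be probability measures on extended hulls, viewed as measures on $\mathcal X$. If $T_{\PPP_n}\to T_\PPP$ locally uniformly, then $\PPP_n\to\PPP$ weakly on $\mathcal X$.
\end{proposition}
\begin{proof}
By compactness, we may assume that $\PPP_n$ converges to a probability measure $\PPP_\infty$ on $\mathcal X$. For a probability measure $\mathbf Q$ on $\mathcal X$, let $\Lambda(\mathbf Q)$ be the image of $|f'(1)|\mathbf Q(df)\wt\nu_\hH(dB)$ under $(f,B)\mapsto f(B)$. This is a finite measure on the compact subsets of $\overline{D_0}$, which we equip with the Hausdorff metric. Each $B$ is a compact subset of $\C\setminus(-\infty,0]$, so $f(B)$ is continuous in $f$. Hence $\Lambda(\PPP_n)\to\Lambda(\PPP_\infty)$ weakly.

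By~\eqref{eq-arc}, $\Lambda(\PPP_n)=T_{\PPP_n}\wt\nu_{D_0}$ and $\Lambda(\PPP)=T_\PPP\wt\nu_{D_0}$. For a test set $A_0$, let $\mathcal O(A_0)$ be the open set of compacts contained in the interior of $A_0$ relative to $\overline{D_0}$. It has finite $\wt\nu_{D_0}$-measure, by~\eqref{eq-arc} applied to any fixed $H$ that avoids $A_0$. So $\Lambda(\PPP_n)\to\Lambda(\PPP)$ in total variation on $\mathcal O(A_0)$, and $\Lambda(\PPP_\infty)=\Lambda(\PPP)$ there.

If $f$ is non-constant, then $f(B)\in\mathcal O(f(B'))$ for a slightly larger closed Jordan domain $B'$, and $f(B')$ is a test set. Thus both measures are carried by the union of the sets $\mathcal O(A_0)$. By separability this is a countable union, so $\Lambda(\PPP_\infty)=\Lambda(\PPP)$.

The set $f(B)$ determines the map $f\circ g_B$. After normalizing, we get $|f'(1)|\PPP_\infty(df)=|f'(1)|\PPP(df)$ from~\eqref{eq-comp}. Thus $\PPP_\infty=\PPP$ on non-constant maps. Both are probability measures, so $\PPP_\infty=\PPP$.
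\end{proof}

\section{The $\SLE_4$ test}
Throughout this section, $c>1$.

\subsection{An infinite expectation}
\begin{lemma}\label{lem-blow}
Let $D\subset D_0$ be a Jordan domain of the sphere $\widehat\C$, and let $\eta$ be an $\SLE_4$ in $D$ between $x,y\in\partial D$. Let $K\subset\widehat\C\setminus\{x,y\}$ be closed, with $K\cup(\widehat\C\setminus D)$ connected. If $K$ meets $D$ but does not separate $x$ from $y$ in $D$, then $\E[W(K,\eta)]=\infty$.
\end{lemma}
\begin{proof}
Let $D'$ be the component of $D\setminus K$ adjacent to $x$ and $y$. It is simply connected. When $\eta$ runs in $D'$, we have $m_{D_0}(K,\eta)\ge m_D(D\setminus D',\eta)$. By conformal invariance we may therefore assume that $D=D_0=\hH$, $x=0$, $y=\infty$, and that $K=A$ is a two-sided test set that meets $\hH$.

Put $f=\phi_A^{-1}$. Since $\SLE_4$ satisfies~\eqref{eq-def} with central charge $1$ and exponent $\frac14$~\cite{LSW},
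\[
\E[W(A,\eta)]=\phi_A'(0)^{1/4}\,\E\big[e^{\frac{c-1}2m_\hH(A,f(\eta))}\big].
\]
So it suffices to show that $\E[m_\hH(A,f(\eta))]=\infty$.

Consider the points $\zeta=(j+i)2^{-k}$ with $j\in\mathbb Z$ and $k\ge0$. Let $\sigma_\zeta$ be the segment $[\zeta,\zeta+i\Im\zeta]$, and let $d_\zeta=\dist(f(\zeta),A\cup\R)$. By Koebe's distortion theorem, there is a universal $M>1$ such that $f(\sigma_\zeta)\subset\Delta(f(\zeta),Md_\zeta)$ and the disks $\Delta(f(\zeta),d_\zeta/M)$ are disjoint. Call $\zeta$ \emph{good} if $2Md_\zeta<\Im f(\zeta)$.

For good $\zeta$, let $\mathcal L_\zeta$ be the set of loops in $\{Md_\zeta<|z-f(\zeta)|<2Md_\zeta\}$ that wind around $f(\zeta)$. Its Brownian loop measure is a universal positive constant. Each of these loops lies in $\hH$, and meets $A$ because $A\cup\R$ is connected. It also meets $f(\eta)$ if $\eta$ meets $\sigma_\zeta$.

If $\ell\in\mathcal L_\zeta$, then $d_\zeta$ is comparable to the diameter of $\ell$, and $\ell$ surrounds $f(\zeta)$. By the disjointness above, each loop belongs to a bounded number of the $\mathcal L_\zeta$. Therefore
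\begin{equation}\label{eq-whitney}
\E[m_\hH(A,f(\eta))]\ge C^{-1}\sum_{\zeta\text{ good}}\P[\eta\cap\sigma_\zeta\ne\emptyset].
\end{equation}

By Schramm's formula~\cite{Sch}, a point $z$ lies to the left of $\eta$ with probability $\arg(z)/\pi$. Comparing the two ends of $\sigma_\zeta$ gives $\P[\eta\cap\sigma_\zeta\ne\emptyset]\ge C_N^{-1}\Im\zeta$ whenever $1/N\le|\Re\zeta|\le N$.

The set $A\cap\hH$ has positive harmonic measure in $\hH\setminus A$. So for some $N$ there is a set $E\subset\{\xi\in\R:2/N\le|\xi|\le N/2\}$ of positive length on which $f$ has non-tangential limits in $A\cap\hH$. For $\xi\in E$, the point $(\lfloor2^k\xi\rfloor+i)2^{-k}$ is good for all large $k$. Integrating over $E$ shows that $\sum\Im\zeta=\infty$, where the sum is over good $\zeta$ with $1/N\le|\Re\zeta|\le N$. Hence the right side of~\eqref{eq-whitney} is infinite.
\end{proof}

\subsection{Non-existence and non-uniqueness}
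\begin{proof}[Proof of Theorem~\ref{thm-class}(a)]
Let $\PPP$ satisfy~\eqref{eq-def}. Let $D$ be a Jordan domain that agrees with $D_0$ near $o$ and whose closure is a test set. Choose $x,y\in\partial D_0$ close to $o$, and let $\eta$ be an $\SLE_4$ in $D$ from $x$ to $y$. The closed region $A_\eta\subset\overline D$ between $\eta$ and the short boundary arc from $x$ to $y$ is a test set, and $W(H,A_\eta)=W(H,\eta)$ for every hull $H$.

The derivatives defining $\chi$ are monotone in $A$, so $\chi$ is bounded on the test sets contained in $\overline D$. By Tonelli's theorem,
\[
\int\E[W(H,\eta)]\,\PPP(dH)=\E[\chi(A_\eta)]<\infty .
\]
A hull avoids the short arc, so it cannot separate $x$ from $y$ in $D$. Lemma~\ref{lem-blow} now shows that $H\cap D=\emptyset$ almost surely.

Countably many such domains $D$ cover $D_0\setminus\{0\}$. Hence $H\cap D_0\subset\{0\}$ almost surely. The only hull with this property is $(-\infty,0]$. Its point mass satisfies~\eqref{eq-def} exactly when $\alpha=0$.
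\end{proof}

\begin{remark}\label{rem-loop}
Let $\mu$ be a measure on simple loops in $\D$ around $0$ such that $W(\ell,A)\mu(d\ell)=(\phi_A^{-1})_\#\mu(d\ell)$ for every radial test set $A$. Let $\mu_r$ be its restriction to loops whose inside has conformal radius at least $r$ at $0$. If every $\mu_r$ is finite, then $\mu=0$. Indeed, $|\phi_A'(0)|\ge1$ shows that $\int W(\ell,A)\mu_r(d\ell)$ is at most the mass of $\mu_r$. A loop around $0$ is never contained in one of the domains $D$ above, so Lemma~\ref{lem-blow} applies as in the preceding proof.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm-hull}(b)]
The case $c\le1$ is Xie's theorem. For $c>1$, we construct a law $\PPP_1$, not a point mass, such that $T_{\PPP_1}(A)=\infty$ for every test set $A$ that meets $D_0$. On the other test sets, $T_\PPP=1$ for every $\PPP$. So for any fixed hull $H_0$, the law $\PPP_2=\frac12(\PPP_1+\delta_{H_0})$ differs from $\PPP_1$ and satisfies $T_{\PPP_2}=T_{\PPP_1}$.

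In the two-sided case, take an $\SLE_4$ in $\hH$ from $0$ to $\infty$. In the one-sided case, add the region to its left. In both cases Lemma~\ref{lem-blow} applies with $K=A$.

In the radial case, list the polygonal Jordan domains $D_1,D_2,\ldots\subset\D$ whose vertices are rational and include $0$ and $1$. With probability $2^{-j}$, take an $\SLE_4$ in $D_j$ from $1$ to $0$. Given $A$, choose a polygonal path from $1$ to $0$ that avoids $A$, and attach a side branch that reaches $A\cap\D$. Thickening this tree gives a domain $D_j$ to which Lemma~\ref{lem-blow} applies.
\end{proof}

\subsection{Uniqueness of hulls}
We first consider sets that stay a fixed distance away from the test sets. For a bounded $K\subset\hH$ such that $\hH\setminus K$ is a simply connected domain, let
\[
g_K(z)=z+\sum_{k\ge2}a_kz^{1-k}
\]
be the normalized conformal map from $\hH\setminus K$ onto $\hH$. As in~\cite{BJ,Xie}, we determine a measure through the moments of the coefficients.

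\begin{lemma}\label{lem-small}
Let $\sigma$ be a finite signed measure on such sets $K$. Suppose that, for some $M$, it is carried by $\{K\subset\Delta(0,M)\}$, and that $\int W_\hH(K,A)\,\sigma(dK)=0$ for every closed, possibly empty, $A\subset\overline\hH\setminus\Delta(0,2M)$ with $\hH\setminus A$ simply connected. Then $\sigma=0$.
\end{lemma}

The proof uses two algebraic facts. Grade $\mathcal P:=\C[a_2,a_3,\ldots]$ by $\deg a_k=k$. Write $g=g_K$, and let $Sg$ be its Schwarzian derivative. Let $\Res_u$ denote the coefficient of $u^{-1}$ in an expansion for $|z|\gg|u|\gg1$. For $n\in\mathbb Z$, define a derivation $\delta_n$ and an operator $L_n$ on $\mathcal P$ by
\[
\delta_ng(z)=\Res_u\frac{u^{1-n}g'(u)^2}{g(u)-g(z)},\qquad L_n=\delta_n+\frac c{12}\Res_u\big(u^{1-n}Sg(u)\big).
\]
\begin{itemize}
\item The $L_n$ represent the Virasoro algebra with central charge $c$, and $L_n$ lowers the degree by $n$. These are the operators of Bauer and Bernard~\cite{BB}, in the form given by Kyt\"ol\"a~\cite[Sections 3 and 4]{Kyt}, with no marked points.
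\item The vacuum module $V^c$ is the universal module of central charge $c$ generated by a vector killed by all $L_n$ with $n\ge-1$. It is simple unless $c=1-6(p-q)^2/(pq)$ with coprime $p,q\ge2$; see~\cite{GK}. In particular, it is simple for $c>1$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem-small}]
Since $Sg(u)=O(u^{-4})$, we have $L_n1=0$ for $n\ge-1$. This gives a non-zero graded homomorphism $V^c\to\mathcal P$, which is injective by simplicity. Both spaces have graded dimension $\prod_{k\ge2}(1-q^k)^{-1}$, so it is onto. Thus $\mathcal P$ is spanned by the vectors $L_{n_1}\cdots L_{n_r}1$ with all $n_j\le-2$.

Let $\mathcal M$ be the class of all $\sigma$ satisfying the hypothesis of the lemma. Let $\mathcal V$ be the space of $F\in\mathcal P$ with $\int F\,d\sigma=0$ for all $\sigma\in\mathcal M$. Taking $A=\emptyset$ shows that $1\in\mathcal V$. We claim that $L_n\mathcal V\subset\mathcal V$ for $n\le-2$.

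Fix $\sigma\in\mathcal M$ and $x>2M$. Let $A_t=[x,x+2i\sqrt t]$, and let $\psi_t$ be its Loewner map. By~\eqref{eq-cocycle},
\[
W_\hH(K,A_t\cup\psi_t^{-1}(A))=W_\hH(K,A_t)\,W_\hH(\psi_t(K),A).
\]
So the image of $W_\hH(K,A_t)\sigma(dK)$ under $\psi_t$ belongs to $\mathcal M$, with a larger $M$. For $F\in\mathcal V$ it follows that
\begin{equation}\label{eq-flow}
\int e^{\frac c2m_\hH(K,A_t)}F(g_{\psi_t(K)})\,\sigma(dK)=0 .
\end{equation}
At $t=0$, the Loewner variation formulas~\cite[Sections 5 and 7]{LSW} read
\[
\partial_tg_{\psi_t(K)}(z)=\frac{2g'(x)^2}{g(z)-g(x)}-\frac{2g'(z)}{z-x},\qquad \partial_tm_\hH(K,A_t)=-\frac13Sg(x).
\]
Both right sides are holomorphic for $|x|,|z|>M$. For $|z|\gg|x|$, the term $g'(z)/(z-x)$ contains no negative power of $x$. So the derivative at $t=0$ of the integrand in~\eqref{eq-flow} is a Laurent series in $x$ whose coefficient of $x^{n-2}$ is $-2L_nF$, for each $n\le-2$.

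The maps $g_K$ form a normal family, so we may differentiate under the integral and integrate the series term by term. The resulting series is holomorphic at infinity and vanishes for all real $x>2M$. Hence $\int L_nF\,d\sigma=0$, which proves the claim.

Therefore $\mathcal V=\mathcal P$. Each $a_k$ is real and bounded on $\{K\subset\Delta(0,M)\}$, so $\sigma=0$ by the Stone--Weierstrass theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hull}(a)]
By Xie's theorem we only need to treat $c>1$. We begin with one-sided and radial hulls. In the radial case, first map $\D$ to $\hH$ so that $1$ goes to $0$ and $-1$ goes to $1$.

Fix a small $\eps>0$, and put $x=1-\eps/2$ and $y=1+\eps/2$. Let $\mathcal C$ be the space of continua in $\overline{\Delta(1,\eps)}\cap\overline\hH$ that contain $x$ and $y$. It is compact in the Hausdorff metric. Filling in $\Gamma\in\mathcal C$ gives a test set and does not change $W(H,\Gamma)$. So $T(\Gamma):=\E_{\PPP_i}[W(H,\Gamma)]$ is finite and does not depend on $i$.

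\emph{Step 1: $T$ is bounded near some arc.} The function $T$ is lower semicontinuous. Indeed, let $\Gamma_n\to\Gamma$. If $H$ avoids $\Gamma$, it avoids $\Gamma_n$ for large $n$. Almost every Brownian loop that meets $\Gamma$ makes arbitrarily small circuits around its first hitting point, so it also meets $\Gamma_n$ for large $n$. Two applications of Fatou's lemma give the assertion.

The closed sets $\{T\le N\}$ cover $\mathcal C$. By Baire's theorem, $T$ is bounded on a non-empty open set $\mathcal N\subset\mathcal C$. Simple polygonal arcs from $x$ to $y$ through the open half-disk are dense in $\mathcal C$, so $\mathcal N$ contains such an arc $\eta_0$. Let $D$ be a thin Jordan tube in the half-disk that contains $\eta_0\setminus\{x,y\}$ and agrees with $\hH$ near $x$ and $y$. If $D$ is thin enough, every curve in $D$ from $x$ to $y$ belongs to $\mathcal N$.

\emph{Step 2: hulls that avoid the arc avoid the tube.} If $\eta$ is an $\SLE_4$ in $D$ from $x$ to $y$, then $\E[T(\eta)]<\infty$. A hull that avoids $\eta_0$ does not separate $x$ from $y$ in $D$. By Tonelli's theorem and Lemma~\ref{lem-blow}, $\PPP_i$-almost every such hull avoids $D$, for $i=1,2$.

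\emph{Step 3: conclusion.} Let $\phi$ map the unbounded component $\Omega$ of $\hH\setminus\eta_0$ conformally onto $\hH$, sending an interior point of $\eta_0$ to $\infty$. For $H$ avoiding $\eta_0$, let $\Omega_H$ be the component of $\Omega\setminus H$ adjacent to $\eta_0$, and put $K=\hH\setminus\phi(\Omega_H)$. Let $\sigma$ be the image of the finite signed measure $W(H,\eta_0)(\PPP_1-\PPP_2)(dH)$ under $H\mapsto K$. By Step 2, it is carried by $\{K\subset\Delta(0,M)\}$ for all large $M$.

For large $M$ and $A$ as in Lemma~\ref{lem-small}, the set $\Gamma=\eta_0\cup\phi^{-1}(A)$ belongs to $\mathcal C$. Moreover $W(H,\Gamma)=W(H,\eta_0)W_\hH(K,A)$ by~\eqref{eq-cocycle}. So Lemma~\ref{lem-small} gives $\sigma=0$. Since $K$ determines $H$, the measures $\PPP_1$ and $\PPP_2$ agree on $\{H\cap\eta_0=\emptyset\}$. This event contains $\{\dist(H,1)>\eps\}$, and letting $\eps\to0$ gives $\PPP_1=\PPP_2$.

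\emph{Two-sided hulls.} Let $\Gamma^+$ range over $\mathcal C$, and $\Gamma^-$ over its mirror image near $-1$. A loop that meets both $\Gamma^+$ and $\Gamma^-$ also meets $H$. As in~\cite{Xie}, this gives
\[
W(H,\Gamma^+)W(H,\Gamma^-)=e^{\frac c2m_\hH(\Gamma^+,\Gamma^-)}\,W(H,\Gamma^+\cup\Gamma^-).
\]
So the expectation of the left side is finite, and is the same under $\PPP_1$ and $\PPP_2$. Step 1 in the product space gives arcs $\eta_0^\pm$ and tubes $D^\pm$. Step 2, with one continuum fixed to be $\eta_0^+$ or $\eta_0^-$, shows that almost every hull avoiding both arcs avoids both tubes.

Step 3 then gives a finite signed measure $\sigma$ on pairs $(K^+,K^-)$ that annihilates all products $W_\hH(K^+,A^+)W_\hH(K^-,A^-)$. By Lemma~\ref{lem-small} in the first variable, it annihilates $\1_E(K^+)W_\hH(K^-,A^-)$ for every measurable $E$. By the same lemma in the second variable, $\sigma=0$. The pair $(K^+,K^-)$ determines $H$, and we conclude as before.
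\end{proof}

\section{The range of radial exponents}
In this section $c\le1$, and $\PPP$ is a radial generalized restriction measure with exponents $(\alpha,\beta)$. We prove~\eqref{eq-range}.

\subsection{The boundary exponent}
\begin{proposition}\label{prop-beta}
We have $\beta\ge\frac{6-\kappa}{2\kappa}$.
\end{proposition}
\begin{proof}
Let $\psi_n(z)=in\frac{1-z}{1+z}$, which maps $(\D,1,0)$ to $(\hH,0,in)$. Let $\PPP_n$ be the law of the one-sided hull $\psi_n(H)\cup(-\infty,0]$. For a one-sided test set $A$ and large $n$,
\[
T_{\PPP_n}(A)=\Big(\frac{n|\phi_A'(in)|}{\Im\phi_A(in)}\Big)^\alpha\Big(\phi_A'(0)\,\frac{n\,\Im\phi_A(in)}{|\phi_A(in)|^2}\Big)^\beta .
\]
Hence $T_{\PPP_n}(A)\to\phi_A'(0)^\beta$ locally uniformly. By~\eqref{eq-arc}, $\int T_{\PPP_n}\,d\wt\nu_\hH\le1$. Since $\phi_B'(0)<1$ for $\wt\nu_\hH$-almost every $B$, Fatou's lemma gives $\beta\ge0$.

Suppose that $\beta<\frac{6-\kappa}{2\kappa}$. By Proposition~\ref{prop-cont}, $\PPP_n$ converges to the one-sided measure with exponent $\beta$. Its sample is $(-\infty,0]$ if $\beta=0$, and is otherwise bounded by an $\SLE_\kappa(\rho)$ with $\rho\in(-2,0)$. We now adapt the symmetry argument of~\cite[Corollary 8.6]{LSW}.

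The limiting hull contains $i$ with probability less than $\frac12$. To see this when $\beta>0$, let $g_t$ be the Loewner maps, $\xi_t$ the driving function, and $\theta_t=\arg(g_t(i)-\xi_t)$. Let $u(\theta)$ be the multiple of $\int_0^\theta(\sin s)^{8/\kappa-2}ds$ with $u(\pi)=1$. For $\rho=0$, the process $u(\theta_t)$ is a martingale started from $\frac12$~\cite{Sch}. For $\rho<0$, the force point gives $\xi_t$ a strictly negative drift, and hence also $u(\theta_t)$. Since $\theta_t$ tends to $\pi$ when $i$ lies to the left of the curve, the assertion follows.

Let $O_M$ be the event that some path from $1$ to $i$ in $\overline\hH\cap\Delta(0,M)$ lies in the range of $f\in\mathcal X$. It is open, and for large $M$ it has probability greater than $\frac12$ under the limit. So $\PPP_n(O_M)>\frac12$ for large $n$. The mirror image of $\PPP$ has the same exponents, so the same holds with $-1$ in place of $1$.

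Thus, for some $n>M$, with positive probability there is a path from $-1$ to $1$ in $\overline\hH\cap\Delta(0,M)$ that avoids $\psi_n(H)$. This is impossible, because $\psi_n(H)$ is connected and contains $0$ and $in$.
\end{proof}

\subsection{Wrapping a radial hull}
Fix $w>0$. For $a,b\in(0,1)$, put $x=e^{ia}$ and $y=e^{-ib}$. Let $I_{a,b}\ni1$ and $J_{a,b}\ni-1$ be the two closed arcs of $\partial\D$ with these endpoints. For a radial hull $H$, let $I$ be the closed arc of prime ends of $\D\setminus H$ complementary to $J_{a,b}$. Let $\mu_{a,b}$ be the image of
\[
R_\D(H;x,y)^w\,\PPP(dH)\,\Sw^w_{\D\setminus H,I}(dB)
\]
under $(H,B)\mapsto H':=H\cup B\cup I_{a,b}$. This is a measure on extended hulls, with total mass
\[
Z(a,b):=\E_\PPP[R_\D(H;x,y)^w]\in(0,1].
\]
We need three facts about it: it is covariant, $H'$ covers a neighborhood of the origin, and $Z$ decays slowly when $w$ is small.

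\begin{lemma}\label{lem-cov}
Let $A$ be a test set that avoids $I_{a,b}$, and define $a',b'$ by $\phi_A(I_{a,b})=I_{a',b'}$. Then
\[
W(H',A)\,\mu_{a,b}(dH')=\chi(A)\,R_\D(A;x,y)^w\,(\phi_A^{-1})_\#\mu_{a',b'}(dH').
\]
\end{lemma}
\begin{proof}
Monotonicity of harmonic measure gives $a'\le a$ and $b'\le b$, so the right side is defined. By~\eqref{eq-cocycle}, $W(H',A)=W(H,A)W_{\D\setminus H}(B,A)$. Apply~\eqref{eq-restr} in $\D\setminus H$ to the second factor. This turns $\Sw^w_{\D\setminus H,I}$ into $\Sw^w_{\D\setminus(H\cup A),I}$ and produces the factor $R_{\D\setminus H}(A;x,y)^w$. Now
\[
R_\D(H;x,y)\,R_{\D\setminus H}(A;x,y)=R_\D(H\cup A;x,y)=R_\D(A;x,y)\,R_{\D\setminus A}(H;x,y).
\]
Applying~\eqref{eq-def} to $W(H,A)\PPP(dH)$ and using conformal invariance gives the claim.
\end{proof}

The next lemma is uniform in the hull. This matters because we know nothing about the regularity of $H$.

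\begin{lemma}\label{lem-cover}
Let $B\sim\Sw^w_{\hH,(-\infty,0]}$ and $U=\hH\setminus B$. There is $r=r(\kappa,w)>0$ such that $\P[\inf_U|f|\ge r]\ge\frac12$ for every univalent $f:\hH\to\D\setminus\{0\}$ that extends continuously to $(0,\infty)$ with $|f|=1$ there. In particular,
\begin{equation}\label{eq-cover}
\mu_{a,b}(r\D\subset H')\ge\tfrac12Z(a,b)\qquad\text{for all }a,b\in(0,1).
\end{equation}
\end{lemma}
\begin{proof}
Transfer $f$ and $U$ to the strip $\Sigma=\{0<\Im z<1\}$ through $z\mapsto-e^{-\pi z}$. The bottom side corresponds to $(-\infty,0)$, and $|f|=1$ on the top side. For a dyadic interval $J$ with $|J|\le1$, let $\widehat Q_J=J\times(0,|J|]$ and $Q_J=J\times[|J|/2,|J|]$.

By~\cite[Theorem 1.8]{MW}, our $\SLE_\kappa(\rho)$ in $\hH$ comes within distance $\eps$ of $-1$ with probability $\eps^{q+o(1)}$, where $q=\frac1\kappa(\rho+2)(\rho+4-\frac\kappa2)>0$. The set $U$ can meet a small disk centered on $(-\infty,0)$ only if the curve does. By scale invariance,
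\begin{equation}\label{eq-hit}
\P[U\cap\widehat Q_J\ne\emptyset]\le C|J|^{q/2}.
\end{equation}

Let $u=\log(1-\log|f|)\ge0$. Since $f$ is injective,
\[
\int_\Sigma|\nabla u|^2\le\int_\D\frac{d^2z}{|z|^2(1-\log|z|)^2}=2\pi .
\]
By reflection, $h=\log f$ extends to $\{0<\Im z<2\}$ with $e^h$ injective. So $h$ is univalent, and its range contains no disk of radius greater than $\pi$. By Koebe's theorems, on $Q_J$ the function $|h'|$ is at most $C/|J|$ and varies by a bounded factor. Hence $1-\Re h$ varies by a bounded factor on $Q_J$, and so does $|\nabla u|=|h'|/(1-\Re h)$. It follows that
\begin{equation}\label{eq-osc}
\sum_J(\osc_{Q_J}u)^2\le C\int_\Sigma|\nabla u|^2\le C.
\end{equation}

We have $u=0$ on the top side. The vertical segment from a point $z\in U$ to the top is covered by at most one $Q_J$ of each size, and $z\in\widehat Q_J$ for each of them. Therefore
\[
\sup_Uu\le\sum_{k\ge0}\Big(\sum_{|J|=2^{-k}}\1_{\{U\cap\widehat Q_J\ne\emptyset\}}(\osc_{Q_J}u)^2\Big)^{1/2}.
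\]
By Jensen's inequality, \eqref{eq-hit} and~\eqref{eq-osc}, we get $\E[\sup_Uu]\le C\sum_k2^{-kq/4}$, with $C$ independent of $f$. Markov's inequality gives the first claim. For~\eqref{eq-cover}, apply it to a conformal map $f:\hH\to\D\setminus H$ that sends $(0,\infty)$ onto the open arc of $J_{a,b}$.
\end{proof}

\begin{lemma}\label{lem-mass}
For every $\delta>0$ there are $w>0$ and $C<\infty$ such that $Z(a,b)\ge C^{-1}\min(a,b)^\delta$ for all $a,b\in(0,1)$.
\end{lemma}
\begin{proof}
Let $B\sim\Sw^w_{\D,J_{a,b}}$. It is a test set unless it contains $0$, in which case it meets every hull. By~\eqref{eq-restr} and Tonelli's theorem,
\begin{equation}\label{eq-swap}
Z(a,b)=\E\big[\1_{\{0\notin B\}}|\phi_B'(0)|^\alpha|\phi_B'(1)|^\beta\big].
\end{equation}
Put $\eps=\min(a,b)$, and pass to $\hH$ by $z\mapsto i\frac{1-z}{1+z}$. The arc $J_{a,b}$ becomes an arc $J\subset\{\xi\in\R:|\xi|\ge\eps/2\}\cup\{\infty\}$. For $\theta\in(0,\pi/4)$, let
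\[
V=\{z\in\hH:|z|<\eps/4\}\cup\{z:0<|z|<2,\ \theta<\arg z<\pi-\theta\}.
\]

Suppose that $B$ avoids $V$. Then $1\le|\phi_B'(0)|\le C$. Also, $|\phi_B'(1)|$ is the ratio of the Poisson kernels of $\hH\setminus B$ and $\hH$ at $(i,0)$. Brownian motion from $i$ reaches $\Delta(i\eps/8,\eps/32)$ inside $V$ with probability at least $C^{-1}\eps^{\pi/(\pi-2\theta)}$. From there, the Poisson kernel of $V$ at $0$ is at least $C^{-1}\eps^{-1}$. Hence
\begin{equation}\label{eq-poisson}
|\phi_B'(1)|\ge C^{-1}\eps^{2\theta/(\pi-2\theta)}\qquad\text{on }\{B\cap V=\emptyset\}.
\end{equation}

To bound the probability of this event, take a Poisson process of Brownian excursions in $\hH$ with endpoints in $\R$. Choose its intensity, which is proportional to $w$, so that the excursions with both ends in $J$ generate the classical ($c=0$) one-sided restriction sample with exponent $w$~\cite{Wer}. Take an independent loop soup of intensity $\max(c,0)/2$. For a compact $K$, let $G(K)$ be the event that no excursion with both ends in $J$ meets $K$ or a loop cluster that meets $K$. Then
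\[
\P[B\cap V=\emptyset]\ge\P[G(\overline V)].
\]
For $c\le0$ this follows from~\eqref{eq-restr} with $K=\overline V$, since $W\le1$. For $c\in(0,1]$ it follows from the theorem of Werner and Wu~\cite{WW}: $B$ has the law of the filled closure of the union of these excursions and the clusters they meet.

Cover $\overline V$ by $K_0=\{z\in\overline\hH:|z|\le\eps/4\}$ and by at most $C_\theta\log(2/\eps)$ closed hyperbolic unit disks $K_j$, $j\ge1$. The events $G(K_j)$ are decreasing. By the Harris--FKG inequality for Poisson processes, $\P[G(\overline V)]\ge\prod_{j\ge0}\P[G(K_j)]$.

By~\cite{SW}, clusters stay away from the boundary, and only finitely many outermost clusters exceed any given spherical diameter. So the clusters that meet a compact set stay at positive spherical distance from any closed part of the boundary disjoint from that set. Only a finite mass of excursions with ends in that part can reach them.

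By scaling, it follows that $\P[G(K_0)]\ge p_0(w)>0$, uniformly in $a$ and $b$. For $j\ge1$ we use conformal invariance and count the excursions with arbitrary endpoints. This gives $\P[G(K_j)]\ge p(w)$, where $p(w)\to1$ as $w\to0$.

Since $\beta>0$ by Proposition~\ref{prop-beta}, \eqref{eq-swap} and~\eqref{eq-poisson} yield
\[
Z(a,b)\ge C^{-1}\,\eps^{2\theta\beta/(\pi-2\theta)}\,p_0(w)\,p(w)^{C_\theta\log(2/\eps)}.
\]
It remains to choose first $\theta$ and then $w$ small enough.
\end{proof}

\subsection{The interior exponent}
We now send $a$ and $b$ to $0$. We do not know that $Z$ is asymptotic to a power, so we average over $a$ and $b$ with a slowly varying weight. This device is Patterson's~\cite{Pat}.

\begin{proof}[Proof of Theorem~\ref{thm-class}(b)]
By Qian's construction and Proposition~\ref{prop-beta}, it remains to rule out $\alpha>\eta_\kappa(\beta)$. Assume this inequality, and choose $\delta>0$ with $\alpha>\eta_\kappa(\beta+\delta)$. Take $w$ from Lemma~\ref{lem-mass} and $r$ from Lemma~\ref{lem-cover}. All double integrals below are over $(0,1)^2$. Set
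\[
\gamma:=\sup\Big\{s\in\R:\iint Z(a,b)(a+b)^{-2-s}\,da\,db<\infty\Big\}.
\]
We have $\gamma\ge0$ because $Z\le1$, and $\gamma\le\delta$ by Lemma~\ref{lem-mass}. Therefore $t:=\alpha-\eta_\kappa(\beta+\gamma)$ is positive.

\emph{Step 1: the averaged measures.} Define a continuous function $k\ge1$ on $(0,2]$ as follows. Put $v_1=2$ and $k(2)=1$. Let $k(v)=k(v_j)(v_j/v)^{1/j}$ on $[v_{j+1},v_j]$, where $v_{j+1}\le v_j/2$ is so small that $\{v_{j+1}<a+b<v_j\}$ contributes at least $1$ to
\[
\iint Z(a,b)\,k(a+b)(a+b)^{-2-\gamma}\,da\,db.
\]
This is possible by the definition of $\gamma$. Then $k(\lambda v)/k(v)\to1$ as $v\to0$, uniformly for $\lambda$ in compact subsets of $(0,\infty)$. Write $\omega_s(v)=k(v)v^{-2-s}$. The integral $\iint Z(a,b)\omega_s(a+b)\,da\,db$ is finite for $s<\gamma$ and tends to infinity as $s\uparrow\gamma$.

For an extended hull $H'$, let $\varrho(H')\le1$ be the conformal radius at $0$ of the component of its interior that contains $0$. Put $\varrho(H')=0$ if there is no such component. By~\eqref{eq-cover}, $Z_t(a,b):=\int\varrho^t\,d\mu_{a,b}$ satisfies $\frac12r^tZ\le Z_t\le Z$. For $s<\gamma$, define
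\[
N_s:=\iint Z_t(a,b)\,\omega_s(a+b)\,da\,db,\qquad \PPP_s:=\frac1{N_s}\iint\varrho^t\mu_{a,b}\;\omega_s(a+b)\,da\,db .
\]
Then $\PPP_s$ is a probability measure on extended hulls, and $N_s\to\infty$ as $s\uparrow\gamma$. Using~\eqref{eq-cover} once more, we get
\begin{equation}\label{eq-disk}
\PPP_s(r\D\subset H')\ge\tfrac12r^t .
\end{equation}

\emph{Step 2: their limit.} Fix a test set $A_0$, let $A\subset A_0$ be a test set, and write $\lambda=|\phi_A'(1)|\in[|\phi_{A_0}'(1)|,1]$. We have $\varrho(\phi_A^{-1}(H'))=\varrho(H')/|\phi_A'(0)|$. So Lemma~\ref{lem-cov} gives
\begin{equation}\label{eq-Ts}
T_{\PPP_s}(A)=\frac{|\phi_A'(0)|^{\alpha-t}\lambda^\beta}{N_s}\iint\1_{\{A\cap I_{a,b}=\emptyset\}}R_\D(A;x,y)^w\,Z_t(a',b')\,\omega_s(a+b)\,da\,db .
\end{equation}
The maps $\phi_A$ extend by reflection to univalent maps on a fixed disk about $1$. By Koebe's distortion theorem, as $a+b\to0$,
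\[
R_\D(A;x,y)\to1,\qquad\omega_s(a+b)\,da\,db=(1+o(1))\,\lambda^s\,\omega_s(a'+b')\,da'\,db',
\]
uniformly in $A\subset A_0$ and $s\in[\gamma-1,\gamma]$.

For fixed $\tau>0$, the region $\{a+b\ge\tau\}$ contributes a bounded amount to $N_s$ and to the integral in~\eqref{eq-Ts}. This is negligible compared with $N_s$. The image of $\{a+b<\tau\}$ under $(a,b)\mapsto(a',b')$ contains $\{a'+b'<\tau/C\}$, uniformly in $A\subset A_0$ for small $\tau$. Changing variables, and letting $s\uparrow\gamma$ and then $\tau\to0$, we obtain
\[
T_{\PPP_s}(A)\longrightarrow|\phi_A'(0)|^{\eta_\kappa(\beta+\gamma)}\,|\phi_A'(1)|^{\beta+\gamma}\qquad\text{locally uniformly}.
\]

\emph{Step 3: the contradiction.} Since $\beta+\gamma\ge\frac{6-\kappa}{2\kappa}$, Qian's theorem~\cite[Theorem 1.6]{Qian} provides a radial generalized restriction measure $\PPP^*$ with exponents $(\eta_\kappa(\beta+\gamma),\beta+\gamma)$. By part (iv) of that theorem, the origin is $\PPP^*$-almost surely a boundary point of the hull.

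By Step 2 and Proposition~\ref{prop-cont}, $\PPP_s\to\PPP^*$ weakly on $\mathcal X$. The event that the hull contains $r\D$ is the closed set $\{f\in\mathcal X:\inf_\hH|f|\ge r\}$. So~\eqref{eq-disk} gives $\PPP^*(r\D\subset H)\ge\frac12r^t>0$, a contradiction.
\end{proof}

\end{document}
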